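\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lit}{\mathrm{cost}^{\mathrm{lit}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sep}{\mathord{\$}}
\newcommand{\row}[1]{\langle #1\rangle}

\title{Infeasibility of Learning Weighted Automata\\ without Subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Daviaud and Johnson showed that the functions within reach of Angluin's method for learning weighted automata are those computed by \emph{literal} automata. We prove limitations that apply to every learner using membership and equivalence queries, and that hold already for literal automata. Over every commutative semiring that is not a ring, learning literal automata with $n$ states over two letters requires $2^{\Omega(n/\log n)}$ queries or a hypothesis with that many states. The bound is $2^{\Omega(n)}$ over an alphabet of $n$ letters. It is also $2^{\Omega(n)}$ over two letters for the tropical semirings and for every finite semiring that is not a ring, and in the finite case this is optimal. No complexity assumption is used. It follows that weighted automata over a finite semiring can be learnt in polynomial time if and only if the semiring is a ring, and that the $L^*$-algorithm is optimal for nondeterministic automata up to the constant in the exponent.
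\end{abstract}

\section{Introduction}

Suppose that a black box assigns a quantity to every word, and that a small weighted automaton is hidden inside it. We may test the box on words of our choice. We may also propose a model, and be shown a word on which it is wrong. When the weights form a field, linear algebra finds a correct model quickly. When they are costs, or numbers of executions, the usual method may fail. This paper shows that no other method is efficient in those cases.

\paragraph{Automata learning:} The $L^*$-algorithm \cite{A87} learns a regular language in time polynomial in the size of its minimal deterministic automaton and the length of the counterexamples. For a nondeterministic automaton with $n$ states, this gives a bound exponential in $n$. The algorithm $NL^*$ \cite{BHKL09} produces residual automata, but its guarantee is also in terms of the deterministic automaton. On the negative side, equivalence queries alone do not suffice \cite{A90}, and with both kinds of queries nondeterministic automata are hard to learn under cryptographic assumptions \cite{AK95}.

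\paragraph{Weighted automata:} Polynomial-time learners are known over fields \cite{BV96}, the integers \cite{BCSW24} and number rings \cite{AGPS25}. Over general semirings, attention has centred on termination. A weighted version of $L^*$ is analysed in \cite{HKRS20,BLS26}, and a max-plus version in \cite{OWSH24}. The learner of \cite{FBS26} finds its hypotheses by constraint solving and terminates over all finite semirings.

\paragraph{Limits of the Angluin approach:} Daviaud and Johnson \cite{DJ25} call a function \emph{weakly guessable} if finitely many rows of its Hankel matrix support a correct hypothesis. Their main theorem \cite[Theorem 3.6]{DJ25} says that this happens exactly when a literal automaton computes the function. The theorem concerns one way of forming hypotheses and has no quantitative content; over a finite semiring it excludes nothing. They ask whether states can be found elsewhere than among the rows, whether better choices of rows, columns and coefficients exist, and which functions can be learnt in polynomial time.

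\paragraph{Contributions:} We let the learner submit arbitrary weighted automata and use unlimited computation. Our main result (Theorem~\ref{thm:main}) is that over every commutative or finite semiring that is not a ring, such a learner needs essentially exponentially many queries or an essentially exponentially large hypothesis. The hard targets are small literal automata, and they lie in all six classes of the hierarchy of \cite{DJ25}. So no choice of states, coefficients or update strategy makes learning feasible, even where the theorem of \cite{DJ25} guarantees a correct hypothesis. For finite semirings we obtain a complete quantitative counterpart of that theorem (Theorem~\ref{thm:finite}).

We know of no earlier unconditional superpolynomial bound in this model, even for the Boolean semiring. The cases of $\N$ and $\R_{\ge0}$ are of a different nature from \cite{AK95}: there the target can be learnt efficiently over the field $\R$, and the whole difficulty is to avoid negative weights.

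\paragraph{Structure of the paper:} Section~\ref{sec:prelim} fixes the model and states the results. Section~\ref{sec:decoy} reduces them to the construction of functions that we call decoys. Sections~\ref{sec:bool} and~\ref{sec:real} construct decoys for two types of semirings. Section~\ref{sec:boundary} completes the proofs and gives upper bounds, and Section~\ref{sec:conclusion} lists what remains open. An algebraic lemma is proved in Appendix~\ref{app:types}.

\section{Learning weighted automata}\label{sec:prelim}

\subsection{Weighted automata and specific semirings}

Throughout, $S$ is a semiring and $\Sigma$ is a finite alphabet containing two letters $a,b$. An integer $j\ge0$ also denotes the sum of $j$ copies of $1$ in $S$. An element $x$ is \emph{negatable} if $x+y=0$ for some $y$. A sum is negatable if and only if all its terms are, and $S$ is a ring if and only if $1$ is negatable. A non-zero element with $e+e=e$ is never negatable. Logarithms are binary, and $H$ is the binary entropy function.

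An automaton over $S$ consists of an initial vector $\alpha$, matrices $M(x)$ for $x\in\Sigma$, and a final vector $\eta$. It computes $w\mapsto\alpha M(w)\eta$, where $M$ is extended multiplicatively to words. The row of the Hankel matrix of $f$ indexed by $u$ is the function $\row u\colon w\mapsto f(uw)$.

\begin{defi}[\cite{DJ25}]
An automaton is \emph{literal} if it has a single initial state, of weight $1$, and its states are labelled bijectively by a prefix-closed set of words so that the following holds. For each label $u$ there is exactly one run on $u$ from the initial state; this run uses only transitions of weight $1$ and ends in the state labelled $u$.
\end{defi}

\paragraph{Two types of semirings:} Let $S_b$ be the subsemiring of those $x\in S$ such that $x+y$ is an integer for some $y\in S$.

\begin{defi}
The semiring $S$ is of \emph{Boolean type} if it has an element $e$ with $e+e=e$ and a homomorphism $\rho$ to a finite semiring with $\rho(e)\ne0$. It is of \emph{real type} if it is commutative and there is a homomorphism $\varphi\colon S_b\to\R_{\ge0}$.
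\end{defi}

The Boolean semiring $\B$, the max-plus semirings $\N_{\max},\Z_{\max},\R_{\max}$ and the semiring $\mathcal P_{\rm fin}(\Sigma^*)$ of finite languages are of Boolean type: take $e=1$, and map every non-zero element to $1\in\B$. The semirings $\N$ and $\R_{\ge0}$ are of real type.

\begin{lem}\label{lem:types}
Suppose that $S$ is not a ring. If $S$ is finite, it is of Boolean type. If $S$ is commutative, it is of Boolean type or of real type.
\end{lem}

The proof is in Appendix~\ref{app:types}.

\subsection{Learning with membership and equivalence queries}

A membership query on $w$ returns the value $f(w)$ of the target. An equivalence query submits any automaton over $S$. The reply is ``yes'' if it computes $f$, and otherwise a word on which it is wrong. A \emph{learner} is any rule, computable or not, that chooses the next query from the previous replies. It continues until it receives ``yes''.

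\begin{defi}
Let $\cost_S(n,m)$ be the least $B\le\infty$ for which some learner has the following property. For every target computed by an automaton with at most $n$ states and all truthful replies, as long as it has received no counterexample longer than $m$, the learner asks at most $B$ queries and submits only automata with at most $B$ states. Define $\lit_S(n,m)$ in the same way, for targets computed by literal automata with at most $n$ states.
\end{defi}

Both quantities are non-decreasing in $n$ and $m$, and $\lit_S\le\cost_S$. A learner running in time polynomial in $n$ and $m$ makes both polynomially bounded.

\begin{thm}\label{thm:main}
Let $S$ be a semiring that is not a ring.
\begin{enumerate}
\item If $S$ is finite, or more generally of Boolean type, then $\lit_S(n,n^2)\ge2^{\Omega(n)}$.
\item If $S$ is commutative, then $\lit_S(n,n^4)\ge2^{\Omega(n/\log n)}$. If the alphabet is allowed to have $n$ letters, then $\lit_S(n,n^4)\ge2^{\Omega(n)}$.
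\end{enumerate}
\end{thm}

\begin{thm}\label{thm:finite}
For a finite semiring $S$ and a fixed alphabet, the following are equivalent:
\begin{enumerate}
\item $S$ is a ring;
\item every automaton with $n$ states is equivalent to a literal automaton with $O(n)$ states;
\item automata over $S$ can be learnt in time polynomial in $n$ and $m$;
\item $\lit_S(n,n^2)\le2^{o(n)}$.
\end{enumerate}
When these fail, $\lit_S(n,n^2)$ and $\cost_S(n,n^2)$ are both $2^{\Theta(n)}$.
\end{thm}

\section{Literal automata and decoys}\label{sec:decoy}

We first show that, over any semiring, literal automata are as hard to learn as arbitrary ones. The reason is that the labels of the states can be hidden behind a password.

\begin{prop}\label{prop:literal}
For all $S,n,m$ and $\ell$, we have $\lit_S(2n+\ell+3,m+1)\ge\min\{\cost_S(n,m),2^\ell\}$. In particular, $\cost_S$ is polynomially bounded if and only if $\lit_S$ is.
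\end{prop}

\begin{proof}
Let $f$ be computed by $(\alpha,M,\eta)$ with states $1,\dots,n$, and let $\pi\in\{a,b\}^\ell$. Add a path of new states labelled by the prefixes of $b\pi b^n$, with transitions of weight $1$ and final weights $0$. Make $\varepsilon$ the only initial state, with weight $1$. Label the old state $i$ by $b\pi b^ia$, and add an $a$-transition of weight $1$ to it from $b\pi b^i$. Finally, add a state labelled $a$, reached from $\varepsilon$ by an $a$-transition of weight $1$. Its final weight is $\alpha\eta$, and its $x$-transitions to the old states are given by $\alpha M(x)$. This automaton is literal and has $2n+\ell+3$ states. Its function $f_\pi$ satisfies $f_\pi(aw)=f(w)$ and vanishes on words that begin with neither $a$ nor $b\pi$.

Suppose that a learner achieves $B=\lit_S(2n+\ell+3,m+1)<2^\ell$. We use it to learn $f$. Answer its membership queries on words $aw$ by querying $f(w)$, and all others by $0$. When it submits $(\alpha',M',\eta')$, submit $(\alpha'M'(a),M',\eta')$. Stop on ``yes'', and pass on a counterexample $w$ as $aw$.

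Suppose that the simulated learner exceeds one of its two bounds while all our counterexamples have length at most $m$. When this first happens it has received at most $B$ replies, each concerning one word. As $B<2^\ell$, there is a $\pi$ such that none of these words begins with $b\pi$. All the replies were then truthful for $f_\pi$, a contradiction. Hence $\cost_S(n,m)\le B$. For the last assertion, take $\ell$ to be a large multiple of $\log(n+m)$.
\end{proof}

The next definition is a probabilistic form of the failure of polynomial certificates \cite{HPRW96}.

\begin{defi}
A function $g\colon\Sigma^*\to S$ is an \emph{$(n,m,B)$-decoy} if:
\begin{itemize}
\item[(D1)] there is a random automaton with at most $n$ states that, on each fixed word, disagrees with $g$ with probability less than $1/B$;
\item[(D2)] every automaton with at most $B$ states disagrees with $g$ on some word of length at most $m$.
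\end{itemize}
\end{defi}

\begin{lem}\label{lem:decoy}
If an $(n,m,B)$-decoy exists, then $\cost_S(n,m)>B$.
\end{lem}

\begin{proof}
Answer the learner according to $g$, with counterexamples given by (D2), until it asks its $(B+1)$st query or submits an automaton with more than $B$ states. It never receives ``yes'', so one of these happens. The replies concern at most $B$ words. By (D1) and the union bound, some automaton with at most $n$ states agrees with $g$ on all of them. The replies were truthful for that target.
\end{proof}

\begin{lem}\label{lem:encode}
Let $g$ be an $(n,m,B)$-decoy over an alphabet $\Delta$ of $2^\ell$ letters. Suppose that at each state of the automata in (D1), all but at most ten letters label the same weighted transitions. Then there is an $(11\ell n,\ell m,B)$-decoy over $\Sigma$.
\end{lem}

\begin{proof}
Identify $\Delta$ with $\{a,b\}^\ell$, and extend $g$ by $0$ to the other words over $\Sigma$. An automaton over $\Sigma$ induces one over $\Delta$ with the same states, which gives (D2). For (D1), replace each state by a deterministic decoder. It has a state for each proper prefix of an exceptional letter, and at most $\ell$ states counting the positions in any other letter. The original transitions are taken on the last position, and the new states have final weight $0$.
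\end{proof}

\section{Semirings of Boolean type}\label{sec:bool}

\begin{prop}\label{prop:bool}
Let $S$ be of Boolean type. For every large multiple $k$ of $4$, there is an $(O(k),\,2k^2+2k,\,\lfloor2^{k/33}\rfloor)$-decoy over a four-letter alphabet.
\end{prop}

The decoy compares two matrices, and rejects when their sum is a non-zero word of a certain linear code. A random automaton can test for a codeword by hashing. Non-zero codewords have large rank, so it can also tell them from zero.

\subsection{The language}

Let $R=k/4$, and let $\F$ be the field with $2^R$ elements. At most $2^{R/2+1}$ elements lie in proper subfields. At most $2^{H(1/32)k}\le2^{0.21k}$ non-zero polynomials over $\F_2$ have degree less than $k$ and at most $k/32$ terms, and each has fewer than $k$ roots. So for large $k$ we can fix $\zeta\in\F$, of degree $R$ over $\F_2$, that is a root of none of them.

Index the entries of $C\in\F_2^{k\times k}$ by $0\le\tau,i<k$, and put
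\[
P_{C,d}(t)=\sum_{\tau+i=d}C_{\tau,i}\,t^\tau\quad(0\le d\le2k-2),\qquad
\mathcal C=\{C: P_{C,d}(\zeta)=0\text{ for all }d\}.
\]
The subspace $\mathcal C$ has at most $2^{R(2k-1)}$ cosets. Placing codewords on diagonals to force large rank is an idea of Roth \cite{R91}.

\begin{lem}\label{lem:rank}
Every non-zero $C\in\mathcal C$ has rank greater than $k/32$.
\end{lem}

\begin{proof}
Let $d$ be maximal with $P_{C,d}\ne0$. By the choice of $\zeta$, this polynomial has more than $k/32$ terms $t^\tau$. For each of them, the last non-zero entry of row $\tau$ is in column $d-\tau$. These columns are distinct, so these rows are independent.
\end{proof}

For $X,Y\in\F_2^{k\times k}$ with rows $x_\tau,y_\tau$, define a word over $\{0,1,\#,\sep\}$ by
\[
w(X,Y)=x_0\#y_0\sep\;x_1\#y_1\sep\cdots x_{k-1}\#y_{k-1}\sep .
\]
Call such words \emph{well-formed}. Let $L$ consist of all words except those $w(X,Y)$ with $X+Y\in\mathcal C\setminus\{0\}$.

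\begin{lem}\label{lem:nfalower}
A nondeterministic automaton that agrees with $L$ on all well-formed words has at least $2^{k/4}$ states.
\end{lem}

\begin{proof}
Suppose it has $s<2^{k/4}$ states. For each $X$, choose an accepting run on $w(X,X)$. Record its initial state, its states after each $\#$ and each $\sep$, and the coset $X+\mathcal C$. There are at most $s^{2k+1}2^{k(2k-1)/4}<2^{k^2}$ records, so two matrices $X\ne Y$ have the same record. Alternating between their runs gives an accepting run on $w(X,Y)$. But $X+Y\in\mathcal C\setminus\{0\}$.
\end{proof}

\subsection{The random automaton}

\begin{lem}\label{lem:nfaupper}
There is a random nondeterministic automaton with $O(k)$ states that, on each fixed word, disagrees with $L$ with probability at most $2^{-k/32}$.
\end{lem}

\begin{proof}
Choose uniform bits $u_0,\dots,u_{3k}$ and, independently, a uniform $\F_2$-linear form $\lambda\colon\F\to\F_2$. Put $v_p=\lambda(\zeta^p)$. The automaton is the disjoint union of three parts.

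\emph{Format.} A word is well-formed if it lies in $(\{0,1\}^k\#\{0,1\}^k\sep)^*$ and contains exactly $k$ letters $\sep$. Each condition has a complete deterministic automaton with $O(k)$ states. We include the complements of both.

\emph{Zero test.} The states are the pairs $(i,y)$ with $0\le i\le k$ and $y\in\F_2$, and $(0,0)$ is initial and final. For bits $x$ and $i<k$, the transitions are
\[
(i,y)\xrightarrow{x}(i+1,y+xu_i),\qquad (k,y)\xrightarrow{\#}(0,y),\qquad (k,0)\xrightarrow{\sep}(0,0).
\]
This part accepts $w(X,Y)$ if and only if $C=X+Y$ annihilates the vector $(u_0,\dots,u_{k-1})$.

\emph{Hashing.} The states are the triples $(p,v,y)$ with $0\le p\le3k$ and $v,y\in\F_2$. The initial states are $(j,v_j,0)$ for $0\le j<R$, and the final states are those with $y=1$. Whenever the target state exists, there are transitions
\begin{gather*}
(p,v,y)\xrightarrow{x}(p+1,v,y+xvu_p),\qquad (p,v,y)\xrightarrow{\#}(p-k,v,y),\\
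(p,v,y)\xrightarrow{\sep}(p-k+1,v_{p-k+1},y).
\end{gather*}
On $w(X,Y)$, the run from $(j,v_j,0)$ starts to read both $x_\tau$ and $y_\tau$ with $(p,v)=(j+\tau,v_{j+\tau})$. Its last component therefore ends as
\[
h_j=\sum_{\tau,i}C_{\tau,i}\,v_{j+\tau}\,u_{j+\tau+i}=\sum_d u_{j+d}\,\lambda\bigl(\zeta^jP_{C,d}(\zeta)\bigr).
\]

Words that are not well-formed are always accepted, and so are those with $C=0$. If $C\in\mathcal C\setminus\{0\}$, then every $h_j$ is $0$, and the zero test accepts with probability at most $2^{-k/32}$ by Lemma~\ref{lem:rank}.

If $C\notin\mathcal C$, let $d$ be maximal with $P_{C,d}(\zeta)\ne0$. The bits $r_j=\lambda(\zeta^jP_{C,d}(\zeta))$, for $0\le j<R$, are independent and uniform because $\zeta$ has degree $R$. For fixed $\lambda$, the bit $h_j$ is $r_ju_{j+d}$ plus a function of the $u_i$ with $i<j+d$. So all the $h_j$ vanish with conditional probability at most $2^{-|\{j:r_j=1\}|}$. Averaging over $\lambda$, the word is rejected with probability at most $(3/4)^R\le2^{-k/32}$.
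\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bool}]
Let $e$ and $\rho\colon S\to S'$ witness that $S$ is of Boolean type. Let $g$ take the value $e$ on $L$ and $0$ elsewhere. In the automaton of Lemma~\ref{lem:nfaupper}, give weight $1$ to the initial states and transitions, and weight $e$ to the final states. Since $e+e=e$, this gives (D1).

Suppose that an automaton with $s$ states agrees with $g$ on the well-formed words, and apply $\rho$ to its weights. As $\rho(e)$ is not negatable, a well-formed word lies in $L$ if and only if one of its runs has a weight that is not negatable in $S'$. A nondeterministic automaton with $s|S'|$ states can guess a run and keep track of its weight. By Lemma~\ref{lem:nfalower}, $s\ge2^{k/4}/|S'|$, which gives (D2).
\end{proof}

\section{Semirings of real type}\label{sec:real}

\begin{prop}\label{prop:real}
There is a constant $c>0$ such that, for every $S$ of real type and every large $k$, there is an $(O(k),\,109k^4,\,\lfloor2^{ck/3}\rfloor)$-decoy over an alphabet of at most $6k$ letters. It satisfies the hypothesis of Lemma~\ref{lem:encode}.
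\end{prop}

Here different runs add up, and the previous construction does not apply. The decoy will be the number of constraints violated by $k$ assignments, minus one. A random automaton subtracts this one by finding a violated constraint and not counting it. We show that no small automaton can do the subtraction on all words.

Functions of the form ``violated constraints minus one'' are familiar from lower bounds on nonnegative rank, for instance \cite{GJW18}, and deriving such bounds from Sherali--Adams lower bounds goes back to \cite{CLRS16}. Splitting an input into many summands so that only linear information survives is the idea of \cite{HLY19}. Constant-size gadgets are used against parity queries in \cite{CMSS23}.

\subsection{The function and the random automaton}

We use the following consequence of the sum-of-squares lower bound for random systems of parity equations.

\begin{thm}[Grigoriev \cite{G01}, Schoenebeck \cite{S08}]\label{thm:xor}
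There is $\beta\in(0,1)$ such that, for every large $k$, there is a system of $J=O(k)$ linear equations over $\F_2$ in unknowns $\xi_1,\dots,\xi_k$, each involving at most three unknowns, with the following properties.
\begin{enumerate}
\item Every assignment violates at least $J/3$ of the equations.
\item There is a linear functional $\psi$ on the real functions on $\F_2^k$ with $\psi(1)=1$. It is non-negative on every non-negative function of at most $\beta k$ unknowns. For each equation, it vanishes on the indicator function of the assignments violating it.
\end{enumerate}
\end{thm}

For $I\subseteq\{1,\dots,k\}$, let $\chi_I(\xi)=(-1)^{\sum_{i\in I}\xi_i}$. We may redefine $\psi(\chi_I)=0$ for $|I|>\beta k$ without affecting these properties. Then $|\psi(\chi_I)|\le1$ for all $I$, since $1\pm\chi_I\ge0$.

Let $N=3k$. Write $z\in\F_2^N$ as $(p_i,t_{i,0},t_{i,1})_{i\le k}$, and let it encode the assignment $\xi_i=t_{i,p_i}$. Let $v_j(z)\in\{0,1\}$ indicate that this assignment violates equation $j$, and put $V=\sum_jv_j$. Each $v_j$ depends on at most nine coordinates, and $J/3\le V\le J$.

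The alphabet consists of the letters $1,\dots,N$, a separator $\sep$, and just enough further letters to make its size a power of two. Write a word as $w=\omega_1\sep\cdots\omega_r\sep\,\omega'$, where the \emph{windows} $\omega_\tau$ and $\omega'$ contain no $\sep$. Let $z_\tau\in\F_2^N$ count the letters $1,\dots,N$ in $\omega_\tau$ modulo $2$. Writing $[\,\cdot\,]$ for the indicator of a condition, define
\[
g(w)=\sum_{\tau\le\min(r,k)}V(z_\tau)\;-\;[r\ge k]\ \in\N .
\]

\begin{lem}\label{lem:realupper}
There is a random automaton over $\N$ with $O(k)$ states that, on each fixed word, disagrees with $g$ with probability at most $(2/3)^k$. At each state, all but at most ten letters label the same transitions.
\end{lem}

\begin{proof}
Choose $\theta_1,\dots,\theta_k\in\{1,\dots,J\}$ uniformly and independently. Call a window $\tau\le\min(r,k)$ a \emph{hit} if $v_{\theta_\tau}(z_\tau)=1$. All weights are $0$ or $1$, and the states are as follows.
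\begin{itemize}
\item A \emph{sink} loops on every letter and has final weight $1$.
\item For each $j$, a \emph{checker} keeps track of the coordinates on which $v_j$ depends. On $\sep$ it moves to the sink if $v_j=1$, and has no transition otherwise. Its final weights are $0$.
\item A deterministic \emph{controller} stores the index $\tau\le k$ of the current window, the coordinates on which $v_{\theta_\tau}$ depends, and whether an earlier window was a hit. Its final weight is $1$ exactly when an earlier window was a hit. It has no transition on the $k$th $\sep$.
\end{itemize}
At the start of window $\tau\le k$, a run may enter checker $j$ instead of continuing in the controller. It does so through the initial vector if $\tau=1$, and on the preceding $\sep$ otherwise. This is allowed for every $j$, except for $j=\theta_\tau$ when no earlier window was a hit.

The runs ending in the sink correspond to the pairs $(\tau,j)$ with $\tau\le\min(r,k)$ and $v_j(z_\tau)=1$, with the first hit omitted. The controller contributes $1$ exactly when $r<k$ and there is a hit. So the value differs from $g(w)$ only if $r\ge k$ and there is no hit. This has probability at most $(2/3)^k$, since $V\ge J/3$. Finally, each state treats specially only $\sep$ and at most nine other letters.
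\end{proof}

\subsection{A single window}

Let $\chi_\gamma(z)=(-1)^{\gamma\cdot z}$ for $\gamma\in\F_2^N$, and let $\widehat F(\gamma)$ be the mean of $F\chi_\gamma$. A \emph{density} is a non-negative function of mean $1$; its Fourier coefficients have absolute value at most $1$.

For $F\colon\F_2^N\to\R$ and $p\in\F_2^k$, let $F_p(\xi)$ be the mean of $F$ over those $z$ that have the given $p$ and encode $\xi$. Let $\Psi(F)$ be the mean of $\psi(F_p)$ over all $p$. Then $\Psi(1)=1$ and $\Psi(V)=0$.

Write $\gamma_{i,0},\gamma_{i,1}$ for the entries of $\gamma$ at the coordinates $t_{i,0},t_{i,1}$, and let $\supp\gamma$ be the set of $i$ for which they are not both zero. Call $\gamma$ \emph{compatible} with $p$ if $\gamma_{i,1-p_i}=0$ for all $i$. Then $(\chi_\gamma)_p=\pm\chi_{\supp\gamma}$ if $\gamma$ is compatible with $p$, and $(\chi_\gamma)_p=0$ otherwise. In particular, $|\Psi(\chi_\gamma)|\le1$.

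\begin{lem}\label{lem:lift}
If $F$ is a density and $\widehat F$ is supported on a subspace $W$ of dimension $d$, then $\Psi(F)\ge-2^{2d-\beta k/2}$.
\end{lem}

\begin{proof}
The elements of $W$ compatible with $p$ form a subspace $W_p$. The function $F_p$ is non-negative and depends only on the unknowns in $I_p=\bigcup_{\gamma\in W_p}\supp\gamma$. So $\psi(F_p)\ge0$ if $|I_p|\le\beta k$, and $|\psi(F_p)|\le2^d$ in all cases.

Each $i\in I_p$ lies in the support of half the elements of $W_p$. Hence, if $|I_p|>\beta k$, some $\gamma\in W_p$ has $|\supp\gamma|>\beta k/2$. A fixed such $\gamma$ is compatible with a fraction at most $2^{-\beta k/2}$ of all $p$. So $|I_p|>\beta k$ holds for a fraction at most $2^{d-\beta k/2}$ of them.
\end{proof}

Put $c=\beta/200$, $K=4N^2$ and $\Phi=V-1/k$, so that $\Psi(\Phi)=-1/k$.

\begin{lem}\label{lem:window}
Let $k$ be large, and let $\mathcal F_1,\dots,\mathcal F_K$ be sets of at most $\sigma=2^{ck}$ non-negative functions on $\F_2^N$ each. Then $\Phi(x_1+\dots+x_K)$ is not a non-negative linear combination of the products $f_1(x_1)\cdots f_K(x_K)$ with $f_j\in\mathcal F_j$.
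\end{lem}

\begin{proof}
Suppose that it is, with coefficients $\lambda_{\mathbf f}$ indexed by tuples $\mathbf f=(f_1,\dots,f_K)$. Discard zero functions, and scale the others to have maximum $1$. Evaluating where a product is maximal shows that $\lambda_{\mathbf f}\le J$.

Let $\mu_j\le1$ be the mean of $f_j$, and let $\mu_{\mathbf f}=\prod_j\mu_j$. Let $X_1,\dots,X_K$ be independent random vectors with densities $f_j/\mu_j$, and let $F_{\mathbf f}$ be the density of their sum. Averaging over the tuples $(x_1,\dots,x_K)$ with a given sum yields
\[
\Phi=\sum_{\mathbf f}\lambda_{\mathbf f}\,\mu_{\mathbf f}\,F_{\mathbf f},\qquad\text{and hence}\qquad\sum_{\mathbf f}\lambda_{\mathbf f}\,\mu_{\mathbf f}\le J .
\]
Since $|\Psi(F_{\mathbf f})|\le2^N$, the tuples with $\mu_{\mathbf f}<\sigma^{-2K}$ contribute at most $J2^N\sigma^{-K}$ in absolute value to $\Psi(\Phi)$.

Now fix a tuple with $\mu_{\mathbf f}\ge\sigma^{-2K}$, and write $F=F_{\mathbf f}$. More than $K/2=2N^2$ indices $j$ have $\mu_j\ge\sigma^{-4}$. Let $W$ be the span of those $\gamma$ with $|\widehat F(\gamma)|\ge2^{-2N}$, and choose a basis $\gamma_1,\dots,\gamma_d$ among them. As $\widehat F(\gamma)=\prod_j\mathbb E\,\chi_\gamma(X_j)$, for each $i$ at most $2N$ indices $j$ have $|\mathbb E\,\chi_{\gamma_i}(X_j)|<1/2$. Since $d\le N$, there is an index $j$ with
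\[
\mu_j\ge\sigma^{-4}\qquad\text{and}\qquad|\mathbb E\,\chi_{\gamma_i}(X_j)|\ge1/2\quad\text{for all }i.
\]
We bound $d$ by the entropy argument for Chang's lemma. By the first inequality, no value of $X_j$ has probability above $\sigma^42^{-N}$, so its entropy is at least $N-4ck$. Extend $\gamma_1,\dots,\gamma_d$ to a basis of $\F_2^N$. By the second inequality and subadditivity, the entropy is at most $dH(1/4)+N-d\le N-d/6$. Therefore $d\le24ck$.

Let $F'$ be obtained by averaging $F$ over the cosets of $W^\perp$. It is a density, and $\widehat{F'}$ equals $\widehat F$ on $W$ and vanishes elsewhere. Thus $|\Psi(F)-\Psi(F')|\le2^N2^{-2N}$, and $\Psi(F')\ge-2^{-\beta k/4}$ by Lemma~\ref{lem:lift}. Summing over all tuples gives
\[
-1/k=\Psi(\Phi)\ge-J\bigl(2^{-\beta k/4}+2^{-N}+2^{N-ckK}\bigr),
\]
which is false for large $k$.
\end{proof}

\subsection{From one window to all windows}

The weights of a hypothesis need not lie in $S_b$. The weights of its runs do, and this is enough to pass to the reals.

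\begin{lem}\label{lem:product}
Let $S$ be of real type, let $X$ be a finite set, and let $G\colon X^I\to\N$. Suppose that $G(x_1,\dots,x_I)=\alpha M_1(x_1)\cdots M_I(x_I)\eta$ holds in $S$, where the $M_i(x)$ are $s\times s$ matrices. Then there are sets $\mathcal F_i$ of at most $s^2$ non-negative real functions on $X$ such that $G$ is a non-negative linear combination of the products $f_1(x_1)\cdots f_I(x_I)$ with $f_i\in\mathcal F_i$.
\end{lem}

\begin{proof}
For a sequence of indices $\mathbf q=(q_0,\dots,q_I)$, the element $\alpha_{q_0}\bigl(\prod_iM_i(x_i)_{q_{i-1},q_i}\bigr)\eta_{q_I}$ is a summand of the integer $G(\mathbf x)$, so it lies in $S_b$. Let $r_{\mathbf q}(\mathbf x)\ge0$ be its image under $\varphi$. Then $G=\sum_{\mathbf q}r_{\mathbf q}$.

Fix $i,q,q'$. Consider all functions of $x_i$ obtained from some $r_{\mathbf q}$ with $(q_{i-1},q_i)=(q,q')$ by fixing the other variables. Any two of them satisfy $f(x)f'(x')=f(x')f'(x)$, because $S$ is commutative and $\varphi$ is multiplicative. So all are non-negative multiples of a single non-negative function $f_{i,q,q'}$.

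If $r_{\mathbf q}(\mathbf y)>0$, then every $f_{i,q_{i-1},q_i}(y_i)$ is positive, and changing one variable at a time gives
\[
r_{\mathbf q}(\mathbf x)=r_{\mathbf q}(\mathbf y)\prod_i\frac{f_{i,q_{i-1},q_i}(x_i)}{f_{i,q_{i-1},q_i}(y_i)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Regard $g$ as a function into $S$. Lemma~\ref{lem:realupper} gives (D1) and the hypothesis of Lemma~\ref{lem:encode}.

For (D2), write a vector $x\in\F_2^N$ as the increasing list of its non-zero coordinates. Consider the words with exactly $k$ windows, each followed by $\sep$, in which window $\tau$ is a concatenation of $K$ such lists $x_{\tau,1},\dots,x_{\tau,K}$. They have length at most $k(KN+1)\le109k^4$, and on them $g$ equals
\[
G=\sum_{\tau=1}^k\Phi_\tau,\qquad\text{where }\Phi_\tau=\Phi(x_{\tau,1}+\dots+x_{\tau,K}).
\]
Suppose that an automaton with $s\le2^{ck/3}$ states agrees with $g$ on these words. Apply Lemma~\ref{lem:product}, treating each $\sep$ as part of the preceding list. We obtain sets $\mathcal F_{\tau,j}$, to each of which we add the constant function $1$. Their sizes are at most $s^2+1\le2^{ck}$.

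By Lemma~\ref{lem:window}, $\Phi_\tau$ lies outside the cone generated by the finitely many products $\prod_jf_j(x_{\tau,j})$ with $f_j\in\mathcal F_{\tau,j}$. By Farkas' lemma, there is a linear functional $\Theta_\tau$ on the functions of $x_{\tau,1},\dots,x_{\tau,K}$ that is non-negative on this cone and has $\Theta_\tau(\Phi_\tau)<0$. The cone contains $1$. So, after adding a small positive multiple of the mean and rescaling, we may assume that $\Theta_\tau(1)=1$.

The functional $\Theta=\Theta_1\otimes\dots\otimes\Theta_k$ is non-negative on every product in the decomposition of $G$, so $\Theta(G)\ge0$. But $\Theta(G)=\sum_\tau\Theta_\tau(\Phi_\tau)<0$.
\end{proof}

\section{The boundary of feasibility}\label{sec:boundary}

\subsection{The general lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:types}, it suffices to treat the two types.

For Boolean type, Proposition~\ref{prop:bool} and Lemma~\ref{lem:encode} give an $(O(k),O(k^2),2^{\Omega(k)})$-decoy over $\Sigma$. Lemma~\ref{lem:decoy} and Proposition~\ref{prop:literal} with $\ell=k$ then give $\lit_S(O(k),O(k^2))\ge2^{\Omega(k)}$. Take $k$ to be about $n/C$, for a large constant $C$.

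For real type, Proposition~\ref{prop:real} gives in the same way $\lit_S(O(k\log k),O(k^4\log k))\ge2^{\Omega(k)}$, and we take $k$ to be about $n/(C\log n)$. If $n$ letters are available, we omit the encoding, extend the decoy by $0$ to words containing unused letters, and take $k$ to be about $n/C$.
\end{proof}

\begin{rem}
The targets used in this proof come from automata over $\N$ with weights at most $n$, whose final weights are multiplied by $e$ in the Boolean case. So the bounds persist if the size of the weights is counted in the size of the target. Moreover, in each of these automata the number of runs on a word is bounded independently of the word. Hence $M(w)$ takes finitely many values, and the Hankel matrix has finitely many distinct rows and columns. By \cite[Theorem 3.6, its dual, and Lemma 4.1]{DJ25}, the targets are strongly guessable and strongly co-guessable.
\end{rem}

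\subsection{Finite semirings}

The upper bound is the algorithm of \cite{HKRS20}, with its progress argument made quantitative.

\begin{prop}\label{prop:upper}
Let $S$ be finite. Put $D=n\log|S|$ if $S$ is a ring, and $D=|S|^n$ otherwise. A target with $n$ states can be learnt with a number of queries polynomial in $D$, $m$ and $|\Sigma|$, using only literal hypotheses with at most $D+1$ states. If $S$ is a ring, the learner runs in polynomial time.
\end{prop}

\begin{proof}
Maintain sets of words $Q$ and $T$, both initially $\{\varepsilon\}$. Let $U(Q,T)$ be the left semimodule generated by the restrictions $\row q_T$ for $q\in Q$. While some $\row{qx}_T$ with $q\in Q$ and $x\in\Sigma$ lies outside $U(Q,T)$, add $qx$ to $Q$. Then choose coefficients with
\begin{equation}\label{eq:closed}
\row{qx}_T=\sum_{p\in Q}\lambda_{q,x,p}\row p_T\qquad(q\in Q,\ x\in\Sigma),
\end{equation}
taking the trivial combination whenever $qx\in Q$. Submit the automaton with states $Q$, initial state $\varepsilon$, transition weights $\lambda$ and final weights $f(q)$. It is literal. On a counterexample $w$, enlarge $T$ to $T'$ by adding all suffixes of $w$, and repeat.

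Every row is a left-linear combination of the $n$ functions computed from the states of the target, so $|U(Q,T)|\le|S|^n$. Each addition to $Q$ strictly enlarges $U$. After a counterexample, the restriction map $U(Q,T')\to U(Q,T)$ is surjective. If it is also injective and no addition to $Q$ is needed, then \eqref{eq:closed} holds on $T'$ with the same coefficients. Induction on the suffixes of $w$ then shows that the hypothesis was correct on $w$, which is false.

So each counterexample also leads to a strict increase of $|U|$. Over a ring, the sets $U$ are groups, and each strict increase at least doubles $|U|$. There are therefore at most $D$ additions and at most $D$ counterexamples, so $|Q|\le D+1$ and $|T|\le Dm+1$. Over a fixed finite ring, \eqref{eq:closed} is a system of linear congruences, which can be solved in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
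Proposition~\ref{prop:upper} shows that (1) implies (2) and (3). Clearly (3) implies (4), and (4) implies (1) by Theorem~\ref{thm:main}. These two results also give the last assertion.

It remains to show that (2) implies (1); over $\B$, such a gap is known for residual automata \cite{DLT02}. If $S$ is not a ring, it has a non-zero element with $e+e=e$. Let $L\subseteq\{a,b\}^*$ consist of the words with two different letters at distance $n$. The function $f$ equal to $e$ on $L$ and $0$ elsewhere has an automaton with $2n+2$ states. If a literal automaton with label set $Q$ computes $f$, then state $u$ computes $\row u$, so every row is a left-linear combination of these.

Let $x\in\{a,b\}^n$, write $\row x=\sum_{u\in Q}\lambda_u\row u$, and let $x'$ be $x$ with its first letter changed. As $f(xx')=e$, there is $u\in Q$ such that $ux'\in L$ and $\lambda_ue$ is not negatable. As $f(xx)=0$, we have $ux\notin L$. The changed letter must then lie at distance $n$ from a letter of $u$, so $|u|\ge n$. Now $ux\notin L$ forces $u$ to end with $x$. Hence $|Q|\ge2^n$.
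\end{proof}

\subsection{Some familiar semirings}

If $S$ is a subsemiring of a field, then $\cost_S(n,m)\le2^{O(n)}$ for a fixed alphabet. Indeed, two automata with $n$ states over a field are equivalent if they agree on the words shorter than $2n$. The learner can query all these words and submit any consistent automaton over $S$ with $n$ states.

Table~\ref{tab} covers the nine semirings studied in \cite{DJ25}. Efficient learning is possible for exactly the two rings among them. Over $\B$, literal automata are residual, so no variant of $NL^*$ is polynomial in the size of the smallest residual automaton. Likewise, the learner of \cite{FBS26}, whose hypotheses are never larger than the target, needs exponentially many queries over every finite semiring that is not a ring.

\begin{table}[ht]
\centering
\begin{tabular}{lcl}
\toprule
Semiring & All weakly guessable? \cite{DJ25} & Cost of learning\\
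\midrule
$\R$, $\Z$ & Yes & polynomial \cite{BV96,BCSW24}\\
$\B$ & Yes & $2^{\Theta(n)}$\\
$\N$, $\R_{\ge0}$ & No & between $2^{\Omega(n/\log n)}$ and $2^{O(n)}$\\
$\N_{\max}$, $\Z_{\max}$, $\R_{\max}$, $\mathcal P_{\rm fin}(\Sigma^*)$ & No & at least $2^{\Omega(n)}$\\
\bottomrule
\end{tabular}
\caption{Learning over a fixed alphabet, with counterexamples of length at most $n^4$. All lower bounds hold for literal targets. Over $\Z$, the polynomial also involves the bit size of the weights.}
\label{tab}
\end{table}

\section{Conclusion and open questions}\label{sec:conclusion}

Subtraction is necessary for efficient learning over commutative semirings, and it is necessary and sufficient over finite ones. Restricting the targets to literal automata never changes whether the cost is polynomially bounded.

Three points are not settled here. First, for semirings of real type over a fixed alphabet, our exponent falls short of linear by a factor $\log n$, which enters only through Lemma~\ref{lem:encode}. Second, Theorem~\ref{thm:main} says nothing about infinite non-commutative semirings that are not of Boolean type. Third, we do not determine which infinite rings allow efficient learning. Not all do, if only states are counted. Over the ring of functions $\{a,b\}^*\to\F_2$, an automaton with $n+1$ states can send each $w\in\{a,b\}^n$, independently, either to $0$ or to the indicator function of $w$. The teacher can then force $2^n$ queries. A classification of rings should therefore take the size of the weights into account.

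\appendix

\section{The two types of semirings}\label{app:types}

We prove Lemma~\ref{lem:types}. The ingredients are classical; the last case is the argument behind the Krivine--Kadison--Dubois representation theorem \cite{K64}. Assume that $S$ is not a ring.

\paragraph{Finite semirings:} Some positive integer $e$ satisfies $e+e=e$ in $S$. It is non-zero because $1$ is not negatable. Take $\rho$ to be the identity.

\paragraph{Commutative semirings in which $j+1+y=j$ for some $j\in\N$ and $y\in S$:} Here $j\ge1$. Put $e=j(1+y)$. Then $e+(1+y)=jy+(j+1+y)=e$, and applying this $j$ times gives $e+e=e$.

Call an ideal \emph{hereditary} if it contains every summand of each of its elements. The negatable elements form a proper hereditary ideal, so by Zorn's lemma there is a maximal proper hereditary ideal $P$. If $x\notin P$, the summands of the elements of $P+xS$ form a larger hereditary ideal, which must contain $1$. If also $x'\notin P$, multiplying the two resulting relations shows that $1$ is a summand of an element of $P+xx'S$. Hence $xx'\notin P$.

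The indicator function of $S\setminus P$ is therefore a homomorphism $\rho\colon S\to\B$. As $1$ is a summand of $e$, we have $\rho(e)=1$. So $S$ is of Boolean type.

\paragraph{All other commutative semirings:} Let $E$ be the group completion of $(S_b,+)$, tensored with $\mathbb Q$. Write $\bar x$ for the image of $x\in S_b$, and let $E_+$ be the cone of non-negative rational multiples of such images.

We claim that $-\bar1\notin E_+$. Otherwise, clearing denominators gives $x+1+y=x$ for some $x,y\in S_b$. Adding an element $x'$ such that $x+x'$ is an integer $j$ gives $j+1+y=j$, which is excluded.

For each $v\in E$, we have $r\bar1-v\in E_+$ for all large $r$. Together with the claim, this shows that $\nu(v)=\inf\{r\in\mathbb Q:r\bar1-v\in E_+\}$ is finite. The function $\nu$ is sublinear, so the Hahn--Banach theorem gives a $\mathbb Q$-linear map $E\to\R$ bounded above by $\nu$. This map is non-negative on $E_+$ and sends $\bar1$ to $1$.

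Thus the set of additive maps $\varphi\colon S_b\to\R_{\ge0}$ with $\varphi(1)=1$ is non-empty. It is convex, and it is compact for pointwise convergence because $x+x'=j$ implies $\varphi(x)\le j$. By the Krein--Milman theorem it has an extreme point $\varphi$.

Let $x\in S_b$, and choose $x'$ with $x+x'=j\ge1$. For all $y\in S_b$,
\[
j\,\varphi(y)=\varphi(xy)+\varphi(x'y).
\]
If $\varphi(x)=0$, then $\varphi(xy)=0$, since $xy$ is a summand of an integer multiple of $x$. Likewise, if $\varphi(x')=0$, then $\varphi(xy)=j\varphi(y)=\varphi(x)\varphi(y)$. Otherwise, the displayed identity expresses $\varphi$ as a proper convex combination of $\varphi(x\,\cdot)/\varphi(x)$ and $\varphi(x'\,\cdot)/\varphi(x')$, and extremality gives $\varphi(xy)=\varphi(x)\varphi(y)$. So $\varphi$ is a homomorphism, and $S$ is of real type. \qed

\end{document}
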